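\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\Sa}[1]{\mathscr{#1}}
\newcommand{\Sh}[1]{\mathscr{#1}^{\mathrm{Sh}}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Short proofs of two theorems on model-theoretic linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We simplify the proofs of the two main theorems of Walsberg's \emph{Trace definability II}.
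The first gives three NIP structures which acquire new algebraic structure in the Shelah completion.
We verify these examples by elementary arguments, and in particular we avoid the classification of fields interpretable in $p$-adically closed fields.
The second is the dichotomy between linearity and field structure for dp-minimal expansions of archimedean ordered abelian groups.
We derive it from the observation that definable sets are generically constant on cosets.
\end{abstract}

\maketitle

\section*{Introduction}

An o-minimal expansion of an ordered group is either linear or defines an infinite field~\cite{LP,PS}.
Walsberg~\cite{W} asked how much of this survives in wider classes of NIP structures and obtained two main theorems.
The first shows that the absence of groups or fields need not pass to the Shelah completion.

\begin{thmA}
\leavevmode
\begin{enumerate}
\item Some disintegrated weakly o-minimal structure $\Sa M$ has the property that $\Sh M$ interprets the real field, although no model of $\Th(\Sa M)$ interprets an infinite group.
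\item Some weakly o-minimal expansion $\Sa Q$ of $(\Q;+,<)$ has the property that $\Sh N$ interprets the real field for every $\aleph_1$-saturated $\Sa N\succ\Sa Q$, although no model of $\Th(\Sa Q)$ interprets an infinite field.
\item Let $K$ be a $p$-adically closed field and $\Sa B_K$ be the structure which $K$ induces on its set of balls.
No infinite field is interpretable in $\Sa B_K$.
If $K$ is $\aleph_1$-saturated then $\Sh B_K$ interprets $\Q_p$.
\end{enumerate}
\end{thmA}

The second recovers a dichotomy by taking Shelah completions into account.

\begin{thmB}
The following are equivalent for a dp-minimal expansion $\Sa R$ of an ordered subgroup $(R;+,<)$ of $(\R;+,<)$.
\begin{enumerate}
\item There is no $\Sa N\models\Th(\Sa R)$ such that $\Sh N$ interprets the real field.
\item No infinite field is locally trace definable in $\Th(\Sa R)$.
\item $\Sa R$ has near linear Zarankiewicz bounds.
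\item Each definable subset of each $R^n$ is a boolean combination of $(R;+)$-definable sets and sets $Y\cap R^n$ with $Y\subseteq\R^n$ semilinear.
\end{enumerate}
\end{thmB}

We prove both theorems in full.
The two proofs are independent of each other and use no result of \cite{W}.
We do not treat Theorems~C and~D of that paper.

\medskip
The examples in Theorem~A are Walsberg's, as is the use of the standard part map to find the fields~\cite{W,W-quot,W-padic}.
The hard part is non-interpretability.
For (1) and (2), \cite{W} obtains this from quantifier elimination theorems of Dolich--Miller--Steinhorn and van den Dries--G\"unayd{\i}n, two theorems of Eleftheriou on imaginaries, and two papers of Berenstein--Vassiliev.
Section~\ref{s:real} replaces all of these with one direct argument for both examples.
We take the powers of a \emph{transcendental} number in (2), so that quantifier elimination is immediate, and we control imaginaries using the archimedean property.

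Part (3) was first proven conditionally in \cite{W-padic}.
It is completed in \cite{W} by the Halevi--Hasson--Peterzil classification of interpretable fields~\cite{HHP}.
In Section~\ref{s:padic} we use instead that the tree of balls is finitely branching.
This forces an infinite field interpretable in it to violate uniform finiteness, which is impossible in finite dp-rank.

\medskip
The hard implication in Theorem~B is from (1) to (4).
Like \cite{W}, we pass to an o-minimal completion of $\Sa R$, and we rely on four earlier theorems, Facts~\ref{f:shelah}--\ref{f:tri} below.
The work is to describe the definable subsets of $R^n$ in terms of the completion.
In \cite{W} this takes a comparison of dp-rank with o-minimal dimension, a theory of definable maps into spaces of cuts, and a double induction with a case analysis of fibers.
Here it follows from Lemma~\ref{l:generic} by removing a set with empty interior and projecting.
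The other implications come down to two counting arguments, which replace the appeals in \cite{W} to semi-equationality and to Hempel's theorems on $n$-dependent fields.

\section*{Conventions}

Structures are infinite, ``definable'' allows parameters, and intervals are nonempty and open.
A subset of $M^n$ is {\bf externally definable} in $\Sa M$ if it is the trace on $M^n$ of a set definable in an elementary extension.
Any one $|M|^+$-saturated extension suffices.
The {\bf Shelah completion} $\Sh M$ has a relation for each such set.
By compactness, convex subsets of definable linear orders are externally definable.
A structure is {\bf disintegrated} if $\acl(A)=\bigcup_{a\in A}\acl(a)$ for all nonempty subsets $A$ of models of its theory.
A {\bf semilinear} set is a boolean combination of affine half-spaces in $\R^n$.

A structure $\Sa O$ is {\bf locally trace definable} in $\Sa N$ if every $\Sa O$-definable subset of every $O^m$ has the form
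\[
\{a\in O^m:(f_1(a_{i_1}),\ldots,f_n(a_{i_n}))\in Y\}
\]
for some functions $f_j\colon O\to N$ and some $\Sa N$-definable $Y$.
It is locally trace definable in a theory if it is so in some model.
A structure has {\bf near linear Zarankiewicz bounds} if, for each definable bipartite graph, each $m$, and each $\varepsilon>0$, the $K_{m,m}$-free induced subgraphs on $\nu$ vertices have $O(\nu^{1+\varepsilon})$ edges.

\section{Two dense sets of real numbers}\label{s:real}

Throughout this section $P$ is a dense subset of $\R_{>0}$ of one of the following two kinds.
\begin{enumerate}
\item[(a)] $P$ is algebraically independent over $\Q$.
\item[(b)] $P=\{\tau^q:q\in\Q\}$ for a transcendental $\tau>1$.
\end{enumerate}
A set as in (a) is obtained by choosing points successively from the rational intervals.
Let $\Sa P$ be the structure on $P$ with a relation for $X\cap P^n$ whenever $X\subseteq\R^n$ is zero-definable in the real field.

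\begin{proposition}\label{p:real}
Every model of $\Th(\Sa P)$ is weakly o-minimal.
If $\Sa N\succ\Sa P$ is $\aleph_1$-saturated then $\Sh N$ interprets the real field.
In case \textup{(a)} the models of $\Th(\Sa P)$ are disintegrated and interpret no infinite group.
In case \textup{(b)} they interpret no infinite field.
\end{proposition}

Theorem~A(1) follows by taking an $\aleph_1$-saturated elementary extension of $\Sa P$ in case (a).
Theorem~A(2) follows by pulling $\Sa P$ back along $q\mapsto\tau^q$ in case (b).

\subsection{Definable sets}
A {\bf term} is a coordinate function $x_i$ in case (a), and a function $x_1^{q_1}\cdots x_n^{q_n}$ with $q_i\in\Q$ in case (b).
Terms map $P^n$ into $P$ and are zero-definable in $\Sa P$.
If $T$ is a set of terms we write $T(a)=\{t(a):t\in T\}$.

\begin{lemma}\label{l:qe}
For each formula $\varphi(x,y)$ with $|y|=1$ there are $k$ and a finite set $T$ of terms such that, in every model $\Sa M$ of $\Th(\Sa P)$, each $\varphi(a,M)$ is a union of at most $k$ convex sets and either contains an interval or is contained in $T(a)$.
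\end{lemma}

\begin{proof}
Let $f=\sum_jf_j(x)y^j\in\Z[x,y]$.
We first find a finite set $T$ of terms such that
\[
(a,b)\in P^{n+1},\quad f(a,b)=0,\quad b\notin T(a)\quad\Longrightarrow\quad f_j(a)=0\text{ for all }j.
\]
In case (a) take the coordinate functions, since $b$ is transcendental over $\Q(a)$ unless it is one of the $a_i$.
In case (b) take the terms $(\mu/\mu')^{1/(j'-j)}$, where $\mu(x)y^j$ and $\mu'(x)y^{j'}$ are monomials of $f$ with $j\ne j'$.
If $b\notin T(a)$ then monomials of different degrees in $y$ take different values at $(a,b)$.
These values lie in $P$, which is linearly independent over $\Q$.
Hence $f(a,b)=0$ forces each $f_j(a)b^j$ to vanish.

Now let $X\subseteq\R_{>0}^{n+1}$ be zero-definable in the real field.
By Tarski's theorem $X$ is given by sign conditions on finitely many integer polynomials.
Let $T$ work for all of them.
If $(a,b)\in X\cap P^{n+1}$ and $b\notin T(a)$, then each of these polynomials, viewed as a function of $y$, has constant sign near $b$.
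So $b$ is interior to the fiber $X_a$.
By density, for $a\in P^n$,
\[
X_a\cap P\ne\emptyset\quad\Longleftrightarrow\quad X_a\text{ has interior or meets }T(a).
\]
The right side is a zero-definable condition on $a$ in the real field, so $\Sa P$ has quantifier elimination.
The fibers $X_a$ have boundedly many components, so the lemma holds in $\Sa P$.
For fixed $k$ and $T$ it is a first order statement.
\end{proof}

Thus every model is weakly o-minimal, and algebraic closure is closure under terms.
In case (a) this says that $\acl(A)=A$.
In case (b) a model is a $\Q$-vector space under multiplication and $\acl(A)$ is the span of $A$.

\subsection{The field in the completion}
Let $\Sa N\succ\Sa P$ be $\aleph_1$-saturated and let $V$ be the convex hull of $P$ in $N$.
Then $V$ is $\Sh N$-definable.
The map $\st\colon V\to\R_{>0}$ given by $\st(a)=\inf\{r\in P:a\le r\}$ is onto by saturation.
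For $f\in\Z[x_1,\ldots,x_n]$ the condition $|f(x)|<z$ is a basic relation of $\Sa P$, and for $a\in V^n$ we have
\[
f(\st(a))=0\quad\Longleftrightarrow\quad\Sa N\models|f(a)|<\delta\ \text{ for all }\delta\in V.
\]
Indeed, if $f(\st(a))=0$ then for each $\delta\in P$ we have $|f|<\delta$ on some box around $\st(a)$ with vertices in $P^n$.
Otherwise $|f|\ge\delta$ on such a box for some $\delta\in P$.
Both statements transfer to $\Sa N$.

Taking $f$ to be $x-y$, $x+y-z$, and $xy-z$ shows that $\Sh N$ interprets $(\R_{>0};+,\times)$.
Forming differences gives the real field.

\subsection{Imaginaries}
Lemma~\ref{l:classes} is the one-variable case of the property which Gagelman calls surgical~\cite{Gag}.
Statements of this kind are familiar for non-valuational weakly o-minimal structures~\cite{MMS,Wencel}.

\begin{lemma}\label{l:classes}
If $\Sa M\models\Th(\Sa P)$ then a definable equivalence relation on $M$ has only finitely many infinite classes.
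\end{lemma}

\begin{proof}
Let $(E_c)$ be a zero-definable family of binary relations on $P$.
For $\delta\in P$ set
\[
X_{c,\delta}=\{a\in P: E_c(a,b)\text{ for all }b\in P\text{ with }|a-b|<\delta\}.
\]
By Lemma~\ref{l:qe} there is $k$ such that every $X_{c,\delta}$ is a union of at most $k$ convex subsets of $P$.
Suppose that $E_c$ is an equivalence relation.
Each of these convex sets lies in a single class, as any two of its points are joined within it by finitely many steps of length less than $\delta$.
A class which contains an interval meets $X_{c,\delta}$ for all small $\delta$.
So at most $k$ classes contain an interval.
This transfers to $\Sa M$, where every infinite definable subset of $M$ contains an interval.
\end{proof}

The rest of this section adapts standard arguments from the theory of one-based structures, see \cite{Pillay}.
We work in a monster model $\mathbf M$ of $\Th(\Sa P)$ in which an arbitrary small set of elements has been named.
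From now on $\acl$ and $\dcl$ are taken in $\mathbf M^{\mathrm{eq}}$, and $\cl(A)=\acl(A)\cap\mathbf M$.
On $\mathbf M$, the operator $\cl$ is a localization of the trivial closure or of linear span.
So it is a modular pregeometry.

\begin{fact}\label{f:neumann}
If $C$ is a small set of imaginaries and $a,b$ are finite tuples, then some conjugate $a'$ of $a$ over $C$ satisfies $\acl(Ca')\cap\acl(Cb)=\acl(C)$.
\end{fact}

Fact~\ref{f:neumann} holds in every theory.
It is a standard consequence of Neumann's lemma, see \cite[\S1]{Adler}.

\begin{lemma}\label{l:exchange}
Let $A$ be a small set of imaginaries, $t\in\mathbf M$, and $e\in\acl(At)\setminus\acl(A)$.
Then $t\in\acl(Ae)$.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_r$ be the conjugates of $e$ over $At$.
Choose a formula $\varphi(y,s)$ over $A$ such that $\varphi(y,t)$ defines $\{e_1,\ldots,e_r\}$ and no $\varphi(y,s)$ has more than $r$ solutions.
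Suppose $t\notin\acl(Ae)$.
Then $t\notin\acl(Ae_i)$ for each $i$.
All but finitely many points of $\varphi(e_i,\mathbf M)$ are interior to it, so $t$ is interior to it.
Hence $\varphi(y,s)$ defines $\{e_1,\ldots,e_r\}$ for all $s$ near $t$.

Declare $s\sim s'$ when $\varphi(y,s)$ and $\varphi(y,s')$ define the same set.
The class of $t$ is infinite, so by Lemma~\ref{l:classes} it has finitely many conjugates over $A$.
Thus $e\in\acl(A)$, a contradiction.
\end{proof}

\begin{lemma}\label{l:gei}
Every imaginary $e$ is algebraic over $\cl(e)$.
\end{lemma}

\begin{proof}
Let $C=\cl(e)$ and let $a$ be a real tuple with $e\in\dcl(a)$.
By Fact~\ref{f:neumann} there is a real tuple $b$ with $e\in\dcl(b)$ and $\cl(a)\cap\cl(b)=C$.
Let $a_1,\ldots,a_k$ be a basis of $\cl(a)$ over $C$.
By modularity it is independent over $b$.
Let $i\ge0$ be least such that $e\in\acl(Ca_1\ldots a_i)$.
If $i>0$ then Lemma~\ref{l:exchange} gives
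\[
a_i\in\acl(Ca_1\ldots a_{i-1}e)\subseteq\acl(b\,a_1\ldots a_{i-1}),
\]
which contradicts independence.
\end{proof}

For a finite tuple $A$ of imaginaries let $\dim(A)$ be the dimension of $\cl(A)$.
By Lemma~\ref{l:gei} $\cl(A,B)$ is the closure of $\cl(A)\cup\cl(B)$.
So modularity gives
\begin{equation}\label{e:mod}
\dim(A,B)=\dim(A)+\dim(B)-\dim(\cl(A)\cap\cl(B)).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:real}]
Only non-interpretability remains.
Let $G$ be an infinite group or field interpretable in $\mathbf M$.
We may assume that its parameters are named.
Let $d$ be the largest dimension of an element of $G$.
This exists as $G$ is an image of a subset of some $\mathbf M^n$, and $d\ge1$ by Lemma~\ref{l:gei} as $G$ has a non-algebraic element.
By Fact~\ref{f:neumann} and \eqref{e:mod}, for every finite $A$ there is $g\in G$ with $\dim(A,g)=\dim(A)+d$.

\medskip
Suppose we are in case (a) and $G$ is a group.
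Choose $g,h\in G$ with $\dim(g,h)=2d$, so that $\cl(g)\cap\cl(h)=\cl(\emptyset)$.
We have $\cl(g)\subseteq\cl(gh,h)=\cl(gh)\cup\cl(h)$, and therefore $\cl(g)\subseteq\cl(gh)$.
Likewise $\cl(h)\subseteq\cl(gh)$.
So $\dim(gh)\ge2d$, contrary to the choice of $d$.

\medskip
Suppose we are in case (b) and $G$ is a field.
Choose $x,y,a\in G$ with $\dim(x,y,a)=3d$.
By Fact~\ref{f:neumann} there is an automorphism $\sigma$ fixing $\acl(x,y)$ pointwise such that $a'=\sigma(a)$ satisfies $\cl(x,y,a)\cap\cl(x,y,a')=\cl(x,y)$.
Then $\dim(x,y,a,a')=4d$, and in particular $a\ne a'$.
Set $b=y-ax$ and $b'=y-a'x=\sigma(b)$.
Two distinct lines through $(x,y)$ determine it, so $\dim(a,b,a',b')=4d$.
By \eqref{e:mod} we get $\dim(a,b)=2d$ and
\[
\cl(a,b)\cap\cl(a',b')=\cl(\emptyset).
\]
However, \eqref{e:mod} also shows that $W=\cl(a,b)\cap\cl(x,y)$ has dimension $2d+2d-3d=d$.
As $\sigma$ fixes $W$, it lies in $\cl(a',b')$ as well as in $\cl(a,b)$.
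This is a contradiction.
\end{proof}

\section{The tree of $p$-adic balls}\label{s:padic}

We prove Theorem~A(3).
Let $K\equiv\Q_p$ have valuation $v$, value group $\Gamma$, and valuation ring $O$.
Let $\B$ be the set of balls $B(a,\gamma)=\{x\in K:v(x-a)\ge\gamma\}$ with $a\in K$ and $\gamma\in\Gamma$.

\begin{fact}\label{f:dp}
Every set interpretable in $K$ has finite dp-rank.
\end{fact}

Fact~\ref{f:dp} combines dp-minimality of $\Q_p$~\cite{DGL} with subadditivity of dp-rank~\cite{KOU}.
The next lemma is due to Dolich and Goodrick~\cite[Cor.~2.2]{DG}.
We include the argument.

\begin{lemma}\label{l:uf}
Let $F$ be an infinite field interpretable in $K$.
The finite members of a $K$-definable family of subsets of $F$ have bounded size.
\end{lemma}

\begin{proof}
Fix $k$.
If $X\subseteq F$ is finite then $x\mapsto c_1x_1+\cdots+c_kx_k$ is injective on $X^k$ for all $c\in F^k$ outside finitely many hyperplanes, and hence for some $c$.
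Suppose the family has arbitrarily large finite members.
By compactness, in an elementary extension there are an infinite definable set $X$ and a definable injection $X^k\to F$.
So $F$ has dp-rank at least $k$.
As $k$ is arbitrary this contradicts Fact~\ref{f:dp}.
\end{proof}

For a ball $b=B(a,\gamma)$ and $\delta\ge0$ in $\Gamma$, let $T(b,\delta)$ be the set of balls $B(a',\gamma')\subseteq b$ with $\gamma'\le\gamma+\delta$.
A {\bf block} in $\B^n$ is a product of $n$ such sets.
The blocks form a definable family.

\begin{lemma}\label{l:block}
Let $m\ge1$ and let $E$ be a $K$-definable equivalence relation, with more than $m$ classes, on a definable subset of $\B^n$.
Then some block meets more than $m$ but at most $(p+1)m$ classes.
\end{lemma}

\begin{proof}
For fixed $m$ and a fixed formula defining $E$, the statement is first order after quantifying over the parameters.
So we may assume that $K=\Q_p$.
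Now blocks are finite, and every finite subset of $\B^n$ lies in a block.
Choose a block $X$ of least size which meets more than $m$ classes.
It is not a singleton, so one of its factors is $T(b,\delta)$ with $\delta\ge1$.
This factor is the union of $T(b,0)=\{b\}$ and the sets $T(b',\delta-1)$, where $b'$ ranges over the $p$ maximal proper subballs of $b$.
So $X$ is a union of $p+1$ smaller blocks, each of which meets at most $m$ classes.
\end{proof}

\begin{proof}[Proof of Theorem~A(3)]
Suppose that $\Sa B_K$ interprets an infinite field $F$, by a surjection $\pi\colon D\to F$ with $D\subseteq\B^n$.
By Lemma~\ref{l:block} the sets $\pi(X\cap D)$, for $X$ a block, include arbitrarily large finite sets.
This contradicts Lemma~\ref{l:uf}.

Now let $K$ be $\aleph_1$-saturated and fix $\gamma\in\Gamma$ with $\gamma>\N$.
The elements of the ring $A=O/B(0,\gamma)$ are balls, and $A$ is definable in $\Sa B_K$.
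The natural map $A\to\varprojlim O/p^nO=\Z_p$ is onto by saturation.
Its kernel consists of the elements of $A$ which are contained in $B(0,\delta)$ for some $\delta>\N$.
These $B(0,\delta)$ form a convex subset of the definable chain of balls containing $0$, so the kernel is $\Sh B_K$-definable.
Hence $\Sh B_K$ interprets $\Z_p$ and its fraction field $\Q_p$.
\end{proof}

\section{Dp-minimal expansions of archimedean groups}\label{s:dp}

Let $\Sa R$ be as in Theorem~B.
We first state the four theorems that we need.

\begin{fact}\label{f:shelah}
If $\Sa M$ is NIP then the $\Sh M$-definable sets are exactly the externally definable sets.
In particular these are closed under projections.
\end{fact}

\begin{fact}\label{f:sw}
The group $R/mR$ is finite for all $m\ge1$.
If $\Sa N\succ\Sa R$ then every definable subset of $N$ is a finite union of sets $I\cap(a+mN)$ with $I$ convex, $a\in N$, and $m\ge1$.
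\end{fact}

\begin{fact}\label{f:Z}
A dp-minimal expansion of $(\Z;+,<)$ defines no new sets.
\end{fact}

\begin{fact}\label{f:tri}
If an o-minimal expansion of $(\R;+,<)$ defines a set which is not semilinear, then it interprets the real field.
\end{fact}

Fact~\ref{f:shelah} is Shelah's theorem~\cite{Shelah}.
Fact~\ref{f:sw} is proven by Simon and Walsberg~\cite{SW}, with the first sentence going back to \cite{JSW}.
Fact~\ref{f:Z} is \cite[Prop.~6.6]{ADHMS}.
Fact~\ref{f:tri} is the real case of the o-minimal trichotomy~\cite{LP,PS}.

\subsection{The o-minimal completion}
{\bf In this subsection and the next we assume that $R$ is dense in $\R$.}
The following construction is from \cite{W-quot}, and is related to Wencel's completion~\cite{Wencel}.

Fix an $|R|^+$-saturated $\Sa N\succ\Sa R$.
Let $V$ be the convex hull of $R$ in $N$ and $\st\colon V\to\R$ be the standard part map.
Each of the finitely many cosets $C$ of $mN$ meets $R$ in a coset of $mR$, which is dense in $\R$.
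So $\st(C\cap V)=\R$ by saturation.
Both $V$ and the kernel of $\st$ are convex, so $\R$ is an imaginary set of $\Sh N$.
Let $\Sa S$ be the induced structure.
Thus $Y\subseteq\R^n$ is $\Sa S$-definable exactly when $\st^{-1}(Y)$ is $\Sh N$-definable.
Note that $\Sa S$ expands $(\R;+,<)$ and is interpretable in $\Sh N$.

\begin{lemma}\label{l:S}
$\Sa S$ is o-minimal.
If $Y\subseteq\R^n$ is $\Sa S$-definable then $Y\cap R^n$ is externally definable in $\Sa R$.
\end{lemma}

\begin{proof}
By Fact~\ref{f:shelah} $\st^{-1}(Y)=Y'\cap N^n$ for some $Y'$ definable in an elementary extension of $\Sa N$.
Then $Y\cap R^n=Y'\cap R^n$, which gives the second claim.

Suppose $n=1$.
Applying Fact~\ref{f:sw} to $Y'$, with coset representatives from $R$, shows that $\st^{-1}(Y)$ is a finite union of sets $I\cap C$ with $I\subseteq V$ convex and $C$ a coset of some $mN$.
As $\st$ is monotone and $\st(C\cap V)=\R$, each $\st(I\cap C)$ is convex.
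So $Y$ is a finite union of convex sets.
\end{proof}

\subsection{Definable sets}
We aim for the following description.

\begin{proposition}\label{p:structure}
Every externally definable subset of $R^n$ is a boolean combination of $(R;+)$-definable sets and sets $Y\cap R^n$ with $Y$ definable in $\Sa S$.
\end{proposition}

An {\bf $R$-interval} is an interval in $N$ with endpoints in $R$, and an {\bf $R$-box} is a product of $R$-intervals.
Every $R$-box in $N^n$ meets every coset of $(mN)^n$.
Lemma~\ref{l:generic} is an analogue of the fact that a set definable in a weakly o-minimal structure is not dense and codense in a box~\cite{MMS}.

\begin{lemma}\label{l:generic}
For each formula $\varphi(x,z)$ with $|x|=n$ there is $m\ge1$ with the following property.
If $c\in N^{|z|}$, $C$ is a coset of $(mN)^n$, and $U$ is an $R$-box, then there is an $R$-box $U'\subseteq U$ such that $\varphi(x,c)$ has constant truth value on $U'\cap C$.
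\end{lemma}

\begin{proof}
If $m$ works then so do its multiples.
We use induction on $n$, the case $n=0$ being trivial.
Write $x=(x',y)$ with $|y|=1$.

We claim that there are $m_0,k\ge1$ such that, for all values of $x'$ and $z$, among any $k$ disjoint intervals there is one on which the truth value of $\varphi(x',y,z)$ depends only on $y$ modulo $m_0N$.
For a single value of $(x',z)$, in any elementary extension, this follows from Fact~\ref{f:sw}, because a convex set contains or misses all but at most two members of a family of disjoint intervals.
The condition is first order in $(x',z)$, and it persists when $m_0$ and $k$ are replaced with multiples.
So the claim follows by compactness.

Consider the formulas
\begin{align*}
\psi_1(x',s,t,w,z)&:\quad\exists y\,[\,s<y<t\ \wedge\ y\equiv w\ (\mathrm{mod}\ m_0)\ \wedge\ \varphi(x',y,z)\,],\\
\psi_0(x',s,t,w,z)&:\quad\exists y\,[\,s<y<t\ \wedge\ y\equiv w\ (\mathrm{mod}\ m_0)\ \wedge\ \neg\varphi(x',y,z)\,].
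\end{align*}
By induction some multiple $m$ of $m_0$ works for both, in the variables $x'$.
We show that $m$ works for $\varphi$.

Write $C=C'\times(w+mN)$ and $U=U_0\times I$.
Choose disjoint $R$-intervals $J_i=(s_i,t_i)\subseteq I$ for $i=1,\ldots,k$.
Shrinking $U_0$ a total of $2k$ times, we obtain an $R$-box $U_1\subseteq U_0$ such that every $\psi_j(x',s_i,t_i,w,c)$ is constant on $U_1\cap C'$.
Pick $a\in U_1\cap C'$.
By the claim $\varphi(a,y,c)$ is constant on $J_i\cap(w+m_0N)$ for some $i$.
So for some $j$ the formula $\psi_j(x',s_i,t_i,w,c)$ fails at $a$, and hence fails throughout $U_1\cap C'$.
Therefore $\varphi(x,c)$ is constant on $(U_1\times J_i)\cap C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:structure}]
Call the boolean combinations in the statement {\bf good}.
We use induction on $n$, the case $n=0$ being trivial.
Let $X=X'\cap R^n$ with $X'$ definable in $\Sa N$, and let $m$ be given by Lemma~\ref{l:generic} for a formula defining $X'$.
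There are finitely many cosets $C$ of $(mN)^n$, and each $C\cap R^n$ is $(R;+)$-definable.
So it suffices to fix $C$ and show that $X\cap C$ is good.

Consider the $\Sa S$-definable sets
\[
Y_1=\st(V^n\cap C\cap X'),\qquad Y_0=\st((V^n\cap C)\setminus X'),\qquad Z=Y_0\cap Y_1.
\]
A point of $X\cap C$ lies in $Y_1$, and any other point of $R^n\cap C$ lies in $Y_0$.
Hence
\[
(X\cap C)\setminus Z=(R^n\cap C)\cap(Y_1\setminus Z),
\]
and this set is good.

We show that $Z$ has empty interior.
Otherwise $\st(U)\subseteq Z$ for some $R$-box $U$.
Take $U'\subseteq U$ as in Lemma~\ref{l:generic}, and let $r$ be an interior point of $\st(U')$.
Then $\st^{-1}(r)\subseteq U'$, so $\st^{-1}(r)\cap C$ is contained in $X'$ or disjoint from it.
This contradicts $r\in Z$.

By o-minimal cell decomposition~\cite[Chap.~3]{vdD}, $Z$ is a finite union of $\Sa S$-definable sets $W$, on each of which some coordinate projection $\rho\colon\R^n\to\R^{n-1}$ is injective.
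For such $W$ and $\rho$ we have
\[
X\cap W=(R^n\cap W)\cap\rho^{-1}(\rho(X\cap W)).
\]
The set $\rho(X\cap W)$ is externally definable by Lemma~\ref{l:S} and Fact~\ref{f:shelah}, so it is good by induction.
Hence each $X\cap W$ is good, and so is $X\cap C$.
\end{proof}

\subsection{Two counting arguments}
Lemma~\ref{l:upper} is a form of the semilinear Zarankiewicz bound of Basit, Chernikov, Starchenko, Tao, and Tran~\cite{BCSTT}.
We write their divide and conquer argument in terms of binary digits.

\begin{lemma}\label{l:upper}
Let $E\subseteq A\times B$ be a $K_{m,m}$-free bipartite graph with $\nu\ge2$ vertices.
Suppose there are functions $u_i\colon A\to\R$ and $w_i\colon B\to\R$, for $i=1,\ldots,s$, such that the signs of the numbers $u_i(x)-w_i(y)$ determine whether $(x,y)\in E$.
Then $|E|\le m\nu(2\lceil\log_2\nu\rceil+1)^s$.
\end{lemma}

\begin{proof}
Let $L=\lceil\log_2\nu\rceil$.
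For each $i$, replace the values of $u_i$ and $w_i$, in an order preserving way, with binary strings of length $L$.
Classify the pairs $(x,y)$ by recording for each $i$ either that $u_i(x)=w_i(y)$, or the first place where these strings differ and which of them is larger.
There are at most $(2L+1)^s$ classes, and $E$ is a union of classes.

Each class is defined by a condition on $x$, a condition on $y$, and the equality of certain initial segments of the $u_i(x)$ with those of the $w_i(y)$.
So it is a vertex-disjoint union of complete bipartite graphs.
If the class lies in $E$ then each of these graphs has a side of size less than $m$, so the class has at most $m\nu$ edges.
\end{proof}

Lemma~\ref{l:lower} is the usual grid example for the Szemer\'edi--Trotter theorem.
The observation that near linear bounds fail for point--line incidence over every infinite field is credited to Bays in \cite[Prop.~4.2]{CS}.

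\begin{lemma}\label{l:lower}
Let $F$ be an infinite field.
For arbitrarily large $\nu$, the incidence graph between points and non-vertical lines in $F^2$ has an induced subgraph with $\nu$ vertices and at least $(\nu/3)^{4/3}$ edges.
\end{lemma}

\begin{proof}
For arbitrarily large $q$ there are nonempty $A,B,C\subseteq F$ with $|A|=q$, $AA+B\subseteq C$, and $|C|\le2|B|\le2q^2$.
In characteristic zero take the first $q$, $q^2$, and $2q^2$ positive integers.
If $F$ is algebraic over $\F_p$ take $A=B=C$ to be a finite subfield.
If $t\in F$ is transcendental over $\F_p$, let $A$ and $B=C$ consist of the elements of $\F_p[t]$ of degree less than $n$ and less than $2n$, respectively.

Consider the points of $A\times C$ and the lines $y=ax+b$ with $(a,b)\in A\times B$.
We have $q\le\nu\le3q|B|\le3q^3$.
Each line contains $q$ of the points, so there are $q^2|B|\ge q\nu/3\ge(\nu/3)^{4/3}$ incidences.
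\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem~B]
We show that (1) implies (4).
If $R$ is discrete then we may rescale so that $R=\Z$, and (4) holds by Fact~\ref{f:Z} and Presburger's quantifier elimination.
Suppose that $R$ is dense.
By (1) the o-minimal structure $\Sa S$ does not interpret the real field.
So its definable sets are semilinear by Fact~\ref{f:tri}, and Proposition~\ref{p:structure} gives (4).

\medskip
We show that (4) implies (3).
By quantifier elimination for abelian groups~\cite[Thm.~A.2.2]{Hodges}, the $(R;+)$-definable sets are boolean combinations of linear equations and congruences.
So a definable relation $E(x,y)$ is a boolean combination of real linear inequalities and congruences.
After moving $x$ and $y$ to opposite sides, and numbering the elements of the relevant groups $R/mR$, each of these compares a real-valued function of $x$ with a real-valued function of $y$.
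Now apply Lemma~\ref{l:upper}.

\medskip
We show that (3) implies (2).
Suppose that an infinite field $F$ is locally trace definable in $\Sa N\models\Th(\Sa R)$.
Applying the definition to the relation $y=ax+b$ gives maps $\sigma,\sigma'$ from $F^2$ to powers of $N$, and a formula $\varphi$, such that
\[
y=ax+b\quad\Longleftrightarrow\quad\Sa N\models\varphi(\sigma(x,y),\sigma'(a,b)).
\]
Appending the parameters to $\sigma'$, we may assume that $\varphi$ has none.
Both maps are injective, since distinct points, and distinct lines, have distinct neighborhoods in the incidence graph.
So each finite induced subgraph of the incidence graph embeds in the graph defined by $\varphi$ in $\Sa N$, and hence in the graph defined by $\varphi$ in $\Sa R$.
These subgraphs are $K_{2,2}$-free, so (3) fails by Lemma~\ref{l:lower}.

\medskip
Finally we show that (2) implies (1).
Suppose that $\Sa N\models\Th(\Sa R)$ and that $\Sh N$ interprets the real field, by a surjection $\pi\colon D\to\R$ with $D\subseteq N^k$.
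Let $\Sa N'\succ\Sa N$ be $|N|^+$-saturated.
By Fact~\ref{f:shelah} the preimage under $\pi$ of any semialgebraic set is the trace of an $\Sa N'$-definable set.
So the coordinates of a section of $\pi$ show that the real field is locally trace definable in $\Sa N'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adler} H.~Adler, \emph{A geometric introduction to forking and thorn-forking}, J. Math. Log. 9 (2009).

\bibitem{ADHMS} M.~Aschenbrenner, A.~Dolich, D.~Haskell, D.~Macpherson, and S.~Starchenko, \emph{Vapnik--Chervonenkis density in some theories without the independence property, I}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{BCSTT} A.~Basit, A.~Chernikov, S.~Starchenko, T.~Tao, and C.-M.~Tran, \emph{Zarankiewicz's problem for semilinear hypergraphs}, Forum Math. Sigma 9 (2021).

\bibitem{CS} A.~Chernikov and S.~Starchenko, \emph{Combinatorics in one-based and related structures}, arXiv:2606.08740.

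\bibitem{DG} A.~Dolich and J.~Goodrick, \emph{Strong theories of ordered Abelian groups}, Fund. Math. 236 (2017).

\bibitem{DGL} A.~Dolich, J.~Goodrick, and D.~Lippel, \emph{Dp-minimality: basic facts and examples}, Notre Dame J. Form. Log. 52 (2011).

\bibitem{vdD} L.~van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{Gag} J.~Gagelman, \emph{Stability in geometric theories}, Ann. Pure Appl. Logic 132 (2005).

\bibitem{HHP} Y.~Halevi, A.~Hasson, and Y.~Peterzil, \emph{Interpretable fields in various valued fields}, Adv. Math. 404 (2022).

\bibitem{Hodges} W.~Hodges, \emph{Model theory}, Cambridge University Press, 1993.

\bibitem{JSW} F.~Jahnke, P.~Simon, and E.~Walsberg, \emph{Dp-minimal valued fields}, J. Symb. Log. 82 (2017).

\bibitem{KOU} I.~Kaplan, A.~Onshuus, and A.~Usvyatsov, \emph{Additivity of the dp-rank}, Trans. Amer. Math. Soc. 365 (2013).

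\bibitem{LP} J.~Loveys and Y.~Peterzil, \emph{Linear o-minimal structures}, Israel J. Math. 81 (1993).

\bibitem{MMS} D.~Macpherson, D.~Marker, and C.~Steinhorn, \emph{Weakly o-minimal structures and real closed fields}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem{PS} Y.~Peterzil and S.~Starchenko, \emph{A trichotomy theorem for o-minimal structures}, Proc. London Math. Soc. 77 (1998).

\bibitem{Pillay} A.~Pillay, \emph{Geometric stability theory}, Oxford University Press, 1996.

\bibitem{Shelah} S.~Shelah, \emph{Dependent first order theories, continued}, Israel J. Math. 173 (2009).

\bibitem{SW} P.~Simon and E.~Walsberg, \emph{Dp and other minimalities}, arXiv:1909.05399.

\bibitem{W-quot} E.~Walsberg, \emph{Externally definable quotients and NIP expansions of the real ordered additive group}, arXiv:1910.10572.

\bibitem{W-padic} E.~Walsberg, \emph{A $p$-adic structure which does not interpret an infinite field but whose Shelah completion does}, arXiv:2006.00137.

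\bibitem{W} E.~Walsberg, \emph{Trace definability II: model-theoretic linearity}, arXiv:2605.12323.

\bibitem{Wencel} R.~Wencel, \emph{Weakly o-minimal nonvaluational structures}, Ann. Pure Appl. Logic 154 (2008).

\end{thebibliography}

\end{document}
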